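\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{qthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\del}{\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Thin position for a connected sum:\\ width is additive to leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that width is additive under connected sum up to an error that is almost linear in the number of maxima. If a connected sum of $n$ prime knots has width $w$ and has a thin position with $m$ maxima, then the widths of the summands add up to at most $w+C_n\,m\log(w/m)$. The proof rests on a description of all Morse positions of a connected sum in terms of its summands.
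\end{abstract}

\section{Introduction}

Thin position entered knot theory with Gabai's proof of Property R \cite{gabai}, and soon afterwards Gordon and Luecke \cite{gl} used it to show that knots are determined by their complements. The quantity it minimizes, the width $w(K)$, refines the bridge number. Schubert \cite{schubert} determined the bridge number of a connected sum, and the corresponding problem for width is the subject of this paper.

Placing thin positions of $K_1,\dots,K_n$ one above another shows that $K=K_1\#\cdots\#K_n$ satisfies
\begin{equation}\label{eq:stack}
w(K)\le \sum_{i=1}^n w(K_i)-2(n-1).
\end{equation}
Rieck and Sedgwick \cite{rs} proved that equality holds when the summands are $mp$--small, meaning that their exteriors contain no essential meridional planar surfaces. Wu \cite{wu} gave a second proof. For arbitrary summands, Scharlemann and Schultens \cite{ss} proved that $w(K_1\#K_2)\ge\max\{w(K_1),w(K_2)\}$. Equality in \eqref{eq:stack} was conjectured for all knots, but Scharlemann and Thompson \cite{st} saw that one summand might absorb the critical points of another, and Blair and Tomova \cite{bt} confirmed this with knots for which $w(K_1\#K_2)=w(K_1)$ and $K_2$ is a trefoil. Related invariants behave better: see Davies and Zupan \cite{dz} for the trunk, and Taylor and Tomova \cite{tt} for an additive variant of width. For Gabai's width, however, the two general bounds differ by a factor of about two when the summands have equal width.

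How much width can really be lost? We begin by showing that absorption accounts for every position of a connected sum. We enlarge the class of height functions slightly, allowing critical points of the function to lie on the knot; we call these \emph{ghosts}. Suppose that $K_1$ and $K_2$ contain arcs with the same sequence of heights, and that each critical point of the common arc is a ghost for one of the knots. Deleting both arcs and joining what remains gives a function on a circle, which we call a \emph{splice}.

\begin{qthm}[\ref{thm:splice}]
Let $K_1$ and $K_2$ be non-trivial knots. A function on the circle with distinct critical values is the height function of a position of $K_1\#K_2$ if and only if it is a splice.
\end{qthm}

Our main result says that splicing saves very little.

\begin{qthm}[\ref{thm:main}]
For each $n$ there is a constant $C_n$ with the following property. If $P_1,\dots,P_n$ are prime knots and $P_1\#\cdots\#P_n$ has a position of width $w$ with $m$ maxima, then
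\[
\sum_{i=1}^n w(P_i)\le w+C_n\,m\log(w/m).
\]
\end{qthm}

The width of a position with $m$ maxima lies between $2m$ and $2m^2$, and the error above is $O(m\log m)$. The ratio $w/m$ is about twice the mean number of points in which a level sphere meets the knot. So for fixed $n$, the two sides of \eqref{eq:stack} are asymptotically equal as that mean, taken in thin position, tends to infinity. A definite fraction of the width can be lost only when the width is linear in the number of maxima.

One consequence involves the summands alone. If none of them has an essential meridional planar surface with fewer than $L$ boundary components, then the relative error in \eqref{eq:stack} is $O(\log L/L)$ (Corollary \ref{cor:L}). Letting $L\to\infty$ gives back the formula of Rieck and Sedgwick.

The examples of \cite{bt} show that some error term is necessary. We do not know whether the logarithm is, nor whether $C_n$ can be chosen independent of $n$. Our constant grows exponentially with $n$.

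We follow \cite{ss} in recording the level surfaces of a submanifold by a graph and capping them off; Guo and Li \cite{guoli} used the same graph for satellites. The analysis of saddles on a decomposing surface goes back to Schubert and to Schultens \cite{schultens}. Our ghosts are a Morse theoretic form of the ghost arcs of \cite{tt}, and trees of spheres also appear in \cite{hk,ht}. The main new ingredients are the two counts in Section \ref{sec:count} and their use in Section \ref{sec:main}, where each summand is cut into pieces and reassembled.

\section{Preliminaries}
\label{sec:prelims}

Knots are smooth and oriented. Fix a Morse function $h\colon S^3\to\mathbb R$ with two critical points. A \emph{position} of $K$ is a knot $k$ isotopic to $K$ that misses these two points and on which $h$ is Morse with distinct critical values. Its \emph{width} $w(k)$ is the sum of the numbers $|k\cap h^{-1}(t)|$, with one value $t$ taken between each pair of consecutive critical values. The least width of a position is $w(K)$, and a position attaining it is \emph{thin}.

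A \emph{profile} is a continuous function on an arc or a circle that is strictly monotone between finitely many local extrema, its \emph{critical points}. We consider profiles up to orientation preserving reparametrization. The maximal monotone subarcs are the \emph{segments}, and the set of values on a segment is its \emph{range}. The width of $k$ depends only on the profile $h|_k$.

\begin{lem}\label{lem:pairs}
The number of ordered pairs of segments of $k$ whose ranges intersect is $2w(k)$. Here each segment is also paired with itself.
\end{lem}

\begin{proof}
Sort the pairs by the lowest common point of the two ranges. A minimum at which the number of strands rises from $a$ to $a+2$ accounts for $(a+2)^2-a^2=4(a+1)$ pairs. Sorting by the highest common point gives the same formula for the maxima. So the number of pairs is twice the sum, over all critical points, of the mean of the numbers of strands just below and just above. That sum is $w(k)$.
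\end{proof}

\begin{dfn}
A \emph{sweep} for $K$ is a Morse function $f$ on $S^3$ such that:
\begin{enumerate}
\item[(a)] $f$ has one more critical point of index $0$ than of index $1$;
\item[(b)] $f|_K$ is Morse;
\item[(c)] near each critical point of $f$ lying on $K$ there are coordinates in which $K$ is the $x$--axis and $f=\mathrm{const}\pm(-x^2+y^2+z^2)$.
\end{enumerate}
The points in (c) are \emph{ghosts}. The other critical points of $f|_K$ are \emph{real}.
\end{dfn}

Since $\chi(S^3)=0$, the negative of a sweep is a sweep. Condition (a) holds if $f$ has distinct critical values and every regular level is a union of spheres. Indeed, each $1$--handle then joins two different spheres, and since spheres separate $S^3$, it joins two different components of the sublevel set.

\begin{lem}\label{lem:moves}
Let $b$ be a ghost maximum of a sweep $f$, and let $a$ and $c$ be the adjacent minima of $f|_K$, with $f(a)\le f(c)$. Each of the following changes of the profile is realized by a sweep for $K$, with the other critical points of $f|_K$ keeping their heights and types.
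\begin{enumerate}
\item[\rm(M1)] The point $b$ becomes real.
\item[\rm(M2)] The ghost $b$ is lowered to any height above $f(c)$.
\item[\rm(M3)] If $a\ne c$, the points $b$ and $c$ are deleted.
\end{enumerate}
The symmetric statements hold for a ghost minimum.
\end{lem}

\begin{proof}
We use a standard modification from Morse theory (compare \cite{laudenbach}). Consider an arc on which every critical point of the restriction of $f$ is a critical point of $f$ with positive definite normal Hessian. The arc has tubular coordinates in which $f=\phi(x)+y^2+z^2$. Given $\psi\le\phi$ that agrees with $\phi$ near the ends, replace $f$ by
\begin{equation}\label{eq:lower}
f-\omega(y^2+z^2)\,(\phi(x)-\psi(x)),
\end{equation}
where $\omega$ is a non-increasing cutoff function with small support, equal to $1$ near $0$. The radial derivative remains positive. Hence the only critical points in the tube are those of $\psi$, on the axis.

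This gives (M2). For (M1), lower $b$ very slightly and then push $K$ off $b$ in the $y$ direction. For (M3), make $c$ real, and raise it slightly if $f(a)=f(c)$. Near $c$ we can write $f=\mathrm{const}+x^2+y+z^2$ with $K$ the $x$--axis. Introduce there a cancelling pair of critical points along the $y$--axis, one of index $0$ at $c$ and one of index $1$ off $K$. Now apply \eqref{eq:lower} to an arc of $K$ that starts between $a$ and $b$ below the height of $c$, and ends just past $c$, taking $\psi$ to be increasing. This removes one critical point of index $0$ and one of index $1$, so (a) still holds.
\end{proof}

\begin{lem}\label{lem:realize}
If a sweep $f$ has no ghosts and $f|_K$ has distinct critical values, then $f|_K$ is the profile of a position of $K$.
\end{lem}

\begin{proof}
For a generic gradient-like vector field, the descending arcs of the index $1$ points miss $K$ and end at index $0$ points. Lower the index $0$ points, and then use \eqref{eq:lower} along these arcs to lower the index $1$ points, until all are below $K$. In the same way raise the points of index $3$ and $2$ above $K$. The function is unchanged near $K$. By (a), the levels in between are Heegaard surfaces of genus zero, and the lemma follows.
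\end{proof}

Let $\Lambda$ be a finite graph with a height function that is strictly monotone on each edge. A \emph{walk} in $\Lambda$ is a height preserving map to $\Lambda$ from an arc or circle with a profile. It \emph{folds} at a critical point if the two sides of that point map to the same edge. Removing backtracks turns any walk into a walk without folds, and the result depends only on the homotopy class (rel endpoints for arcs, free for circles). Away from the endpoints, removing a backtrack changes the profile as in (M2) or (M3). We will use the following fact repeatedly: \emph{these changes never increase the number of segments whose range meets a given interval.}

\begin{lem}\label{lem:tighten}
Let $f$ be a sweep for $K$ whose real critical points have distinct heights. Let $J$ be a subarc of $K$, or let $J=K$ with $K$ non-trivial. Let $\pi\colon J\to\Lambda$ be a walk that folds only at ghosts. If $J$ is an arc, assume that $\pi$ visits its first and last edges only once. Then moves {\rm(M2)} and {\rm(M3)} inside $J$ change the profile of $J$ into that of the walk without folds homotopic to $\pi$.
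\end{lem}

\begin{proof}
Suppose that $\pi$ folds at a ghost maximum. Follow the two sides down until their images diverge, or until one of them reaches a minimum. They do not reach an end of $J$. Apply (M2) in the first case and (M3) in the second. If both sides reach a minimum at once, then one of the two minima is a ghost, and we delete the other. This removes a backtrack, and the new walk again folds only at ghosts. Minima are treated in the same way. Each step reduces the number of critical points, or preserves it and reduces the number of folds.
\end{proof}

\section{Every position of a connected sum is a splice}
\label{sec:splice}

\begin{dfn}
Let $f_1$ and $f_2$ be sweeps for $K_1$ and $K_2$. Write $K_i$ as a union of two arcs $\alpha_i\cup I_i$. Suppose that an orientation reversing homeomorphism identifies $I_1$ and $I_2$ with one arc $I$ on which $f_1=f_2$, and that each interior critical point of $I$ is a ghost of $f_1$ or of $f_2$. The profile that $f_1$ and $f_2$ define on the circle $\alpha_1\cup\alpha_2$ is a \emph{splice}.
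\end{dfn}

\begin{thm}\label{thm:splice}
Let $K_1$ and $K_2$ be non-trivial knots. A profile with distinct critical values is the profile of a position of $K_1\#K_2$ if and only if it is a splice. In particular, $w(K_1\#K_2)$ is the least width of such a splice.
\end{thm}

\begin{proof}
In both directions we glue two $3$--manifolds along a boundary surface on which two given functions agree and are Morse. Near a critical point of the restriction, each function has the form $q(u,v)\pm s$, where $s\ge0$ is a collar coordinate. If the two signs differ, the glued function is regular at that point. If they agree, it has the form $q\pm|s|$, and this is a non-degenerate critical point for a suitable smooth structure.

Suppose first that we have a splice. Remove from both $3$--spheres a small ball about a non-critical interior point of $I$, round in coordinates where $f_i$ is the height and $K_i$ is vertical. Gluing gives a sweep for $K_1\#K_2$ with two new critical points, a ghost maximum and a ghost minimum. Each is the midpoint of an arc made of two copies of one half of $I$. If that half has an interior critical point, then the neighbors of the midpoint are two copies of such a point, and one copy is a ghost. Delete the midpoint and the other copy by (M3). The ghost becomes the new midpoint, and we repeat. A last move (M2) or (M3) removes the rest of the doubled arc. Now use (M1) and Lemma \ref{lem:realize}.

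Conversely, let $k$ be a position, and let $F$ be a sphere that meets $k$ twice and decomposes it as $K_1\#K_2$. Let $B_1$ and $B_2$ be the balls it bounds, and put $\alpha_i=k\cap B_i$. By general position $h|_F$ is Morse, and the critical points of $h$, $h|_F$ and $h|_k$ and the two points of $k\cap F$ all have distinct heights.

Recall that the \emph{Reeb graph} of a function is the space of components of its level sets. For a Morse function on $S^2$ or $S^3$ it is a tree. In the Reeb tree of $h|_F$, take the embedded path between the images of the points of $k\cap F$. It lifts to an arc $I\subset F$ joining these points. The arc is transverse to the level curves, except that where the path turns it passes through a saddle. It meets once each regular level circle that separates the points of $k\cap F$, and it misses the others.

Embed this Reeb tree in $\mathbb R^3$, preserving heights. A suitable thin neighborhood $B'$ is a ball whose horizontal sections are unions of disks, and whose boundary is identified with $F$ by a height preserving map. The two height functions define a function $f_i$ on the $3$--sphere $B_i\cup B'$, which contains $K_i=\alpha_i\cup I$. Its regular levels are planar surfaces capped by disks, hence unions of spheres. At a saddle where $I$ has a maximum, $B'$ lies above $F$, and so does exactly one of $B_1$ and $B_2$. For that index $i$ the saddle is a ghost maximum of $f_i$, and for the other it is a real maximum. Minima are symmetric. After rounding the two corners of $K_i$, the $f_i$ are sweeps, and $h|_k$ is their splice.
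\end{proof}

We keep the notation of the last three paragraphs. Note that all ghosts lie in the interior of $I$, and that each interior critical point of $I$ is a ghost of exactly one $f_i$. Let $\Gamma_i$ be the Reeb tree of $f_i$, and let $\gamma_i\colon K_i\to\Gamma_i$ be the closed walk traced by the knot.

\begin{lem}\label{lem:forest}
Let $\Delta$ be a closed interval, possibly a point, whose ends are generic heights. Form a graph with a vertex for each component of the part of $\Gamma_1\sqcup\Gamma_2$ over $\Delta$, and an edge for each component of the part of $I$ over $\Delta$, joining the two vertices into which it maps. This graph is a forest.
\end{lem}

\begin{proof}
The tree $\Gamma_i$ is also the Reeb graph of $h|_{B_i}$, so the vertices are the regions into which $F$ cuts $h^{-1}(\Delta)$. Since $h^{-1}(\Delta)$ is simply connected, the graph dual to $F\cap h^{-1}(\Delta)$ is a tree. Each component of $F\cap h^{-1}(\Delta)$ meets $I$ in a connected set or not at all, because $I$ embeds in the Reeb tree of $h|_F$. So our graph is a subgraph of the dual tree.
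\end{proof}

\section{Counting segments along a decomposing sphere}
\label{sec:count}

Fix a position $k$ of a composite knot, with width $w$ and $m$ maxima. Among all spheres $F$ in general position that decompose $k$ into two non-trivial knots, choose one for which $I$ has the fewest critical points. Let $K_1$ and $K_2$ be the resulting summands, which need not be prime. The constants implied by $O(\cdot)$ are absolute.

Subdivide $\Gamma_i$ at the images of the critical points of $f_i|_{K_i}$ and of the ends of $I$. For an edge $e$, let $d(e)$ and $r(e)$ be the numbers of times that $I$ and $\alpha_i$ cross it. Their sum is the \emph{weight} of $e$. Let $g_i$ be the embedded path in $\Gamma_i$ between the images of the ends of $I$. Both $d$ and $r$ are odd on $g_i$, and both are even elsewhere. We call $e$ \emph{single} if $d(e)=1$, and \emph{hollow} if $d(e)=2$ and $r(e)=0$.

A ghost of $f_i$ maps to a trivalent vertex of $\Gamma_i$. Two of the edges there, the \emph{legs}, lie on the same side of its height, and a segment of $I$ ends at the ghost along each of them. The weight of the third edge is two less than the sum of the weights of the legs.

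\begin{lem}\label{lem:normal}
An edge with $d=r=1$ is crossed by the first or the last segment of $I$.
\end{lem}

\begin{proof}
Suppose that $\gamma_1(x)$ lies in such an edge, for a generic point $x\in I$. The corresponding level planar surface $Q\subset B_1$ meets $k$ once. One boundary circle of $Q$ contains $x$, and the others bound disks in $F\setminus k$. Cap off the latter with parallel copies of these disks in a collar of $F$, innermost circles deepest. We get a disk $D$, properly embedded in $B_1$, that meets $k$ once.

The disk $D$ splits $K_1$ into two summands, and one of them is non-trivial. So $D$ and one half of $F$ form a sphere $F'$ that decomposes $k$ non-trivially. The points of $k\cap F'$ are joined in $F'$ by one component of $I\setminus x$ followed by a level arc in $Q$. After a small tilt, this arc has the same number of critical points as that component. It traces a walk in the Reeb tree of $h|_{F'}$, and the embedded path with the same ends has no more critical points. By the choice of $F$, the other component of $I\setminus x$ has no critical points.
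\end{proof}

Choose generic heights that divide $\mathbb R$ into intervals, called \emph{cells}, each containing exactly one of the heights taken by vertices of $\Gamma_1\sqcup\Gamma_2$. A \emph{slab} is a union of consecutive cells. We will consider finite families of segments with non-negative multiplicities. For such a family $\xi$, let $|\xi|$ be its total multiplicity, and let $\xi(\Delta)$ be the total multiplicity of the members whose range meets the slab $\Delta$. Three families matter most.
\begin{itemize}
\item $\alpha$ consists of the $2m+2$ segments of $\alpha_1$ and $\alpha_2$.
\item $g$ consists of the segments of $g_1$ and $g_2$.
\item $\lambda$ consists of the segments $s\in\alpha$ with multiplicities $1/\rho(s)$. Here $\rho(s)$ is the least value of $r(e)$ over single edges $e$ that are crossed by $s$ and have $r(e)\ge3$. If there is no such edge, $\rho(s)=\infty$.
\end{itemize}

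Fix a slab $\Delta$, and let $v$ run over those components of the part of $\Gamma_1\sqcup\Gamma_2$ over $\Delta$ that are met by $I$. Let $I_v$ be the number of segments of $I$ that meet $v$, let $G_v$ be the number of ghosts in $v$, and put
\[
\epsilon(v)=I_v-2G_v-2 .
\]
Suppose there are $V$ such components, and that the part of $I$ over $\Delta$ has $E$ components. Then $E+\sum G_v$ segments of $I$ meet $\Delta$, and each is counted once in each tree. Lemma \ref{lem:forest} gives
\begin{equation}\label{eq:euler}
\sum_v\epsilon(v)=2E-2V\le0 .
\end{equation}
Both of our counts come from this inequality.

\begin{lem}\label{lem:g}
For every slab, $g(\Delta)\le 2\lambda(\Delta)+8$.
\end{lem}

\begin{proof}
Let $v\subset\Gamma_i$, and let $g_v$ be the number of segments of $g_i$ that meet $v$. On each of them mark a point of $v$ in the interior of an edge, using a single edge whenever possible. Let $\ell_v$ be the number of marked points on single edges. No monotone path contains two marked points. We claim that
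\begin{equation}\label{eq:local}
\epsilon(v)\ge g_v-2\ell_v .
\end{equation}

Suppose $g_v\ge1$. At least $3g_v-2\ell_v$ segments of $I$ pass through marked points. At least $G_v-(g_v-1)$ ghosts in $v$ are not turning points of $g_i$, and we will assign two further segments to each such ghost $x$. Project $x$ to $g_i$. Let the \emph{root} of $x$ be the marked point on a segment of $g_i$ containing the projection, chosen to depend only on the projection. Let $e(x)$ be the first edge on the way from $x$ to its root.

There are two segments of $I$ that contain $x$ and do not cross $e(x)$. If $e(x)$ is not a leg, take the two that end at $x$. If $e(x)$ is a leg, then the other leg is not on $g_i$, so $I$ crosses it at least twice; take two segments crossing it. These are the segments assigned to $x$. They contain no marked point, because any monotone path from $x$ to a marked point begins with $e(x)$.

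No segment is assigned to two ghosts $x$ and $x'$. If one were, the path between $x$ and $x'$ would be monotone and would contain neither $e(x)$ nor $e(x')$. This is impossible if the two roots agree. If they differ, then the two projections are distinct points of one segment of $g_i$, and one of them, say that of $x$, is a turning point. Then $x\notin g_i$, and the path from $x$ to $x'$ begins with $e(x)$ after all. Thus
\[
I_v\ge 3g_v-2\ell_v+2(G_v-g_v+1),
\]
which is \eqref{eq:local}. If $g_v=0$, use a point of any edge of $v$ crossed by $I$ as a common root. Two segments pass through it, and the same assignment gives $I_v\ge2+2G_v$.

By \eqref{eq:euler} and \eqref{eq:local}, $g(\Delta)\le2\sum\ell_v$. By Lemma \ref{lem:normal}, at most four marked points lie on edges with $d=r=1$. Every other marked point on a single edge $e$ lies on $r(e)$ segments of $\alpha$, each of multiplicity at least $1/r(e)$ in $\lambda$. Different marked points give different segments. Hence $\sum\ell_v\le\lambda(\Delta)+4$.
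\end{proof}

For the second count we must first remove the hollow edges. Cut each hollow edge at two points, very close to its two ends. This divides $\Gamma_i$ into subtrees, which we call \emph{parts}. The level sphere over a cut point meets $K_i$ twice. Cut along these spheres and cap off with balls containing unknotted arcs. Give each of these arcs one real critical point, called a \emph{cap}, at the height of the cut point. This expresses $K_i$ as a connected sum of knots $K_Y$, one for each part $Y$. Each $K_Y$ has a sweep whose regular levels are unions of spheres.

The arc $\alpha_i$ crosses no hollow edge, so it lies over one part, the \emph{main} part, which also contains $g_i$. Let $J_Y$ be the closure of $K_Y\setminus\alpha_i$. It consists of pieces of $I$ joined by caps. It is an arc if $Y$ is main, and it is all of $K_Y$ otherwise.

Call $Y$ \emph{idle} if every edge of $Y$ that the knot crosses is hollow. Then $K_Y$ has either two critical points, or four of which one is a ghost, so $K_Y$ is trivial by (M3). A ghost with two hollow legs lies in an idle part. Call a ghost \emph{short} if it has exactly one hollow leg. Its nearer neighbor is the cap on that leg. Let $J$ be the union of the $J_Y$ over the parts of $\Gamma_1$ and $\Gamma_2$ that are not idle, after each short ghost has been cancelled against its cap by (M3).

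\begin{lem}\label{lem:J}
Let $\Delta$ be a slab. If $J$ has $N$ real critical points over $\Delta$ and $N'$ points over $\del\Delta$, then $N+\frac12N'\le\alpha(\Delta)+O(1)$. Moreover, $J$ has $O(m)$ critical points in all.
\end{lem}

\begin{proof}
The cut points divide the components $v$ into subtrees $u$, each met by $I$. Each cut divides two segments of $I$, so $\sum\epsilon(u)=\sum\epsilon(v)$. If $u$ lies in an idle part, then $(I_u,G_u)$ is $(2,0)$ or $(4,1)$, and $\epsilon(u)=0$. We discard these. Every remaining $u$ meets a non-hollow edge crossed by $I$; otherwise $J_Y$ would be a circle lying over the hollow edges at one vertex.

Cancelling a short ghost lowers $I_u$ by two and $G_u$ by one. From now on let $J_u$ and $G_u$ be the numbers of segments and of ghosts of $J$ in $u$. Then $\epsilon(u)=J_u-2G_u-2$, and $\sum\epsilon(u)\le0$ by \eqref{eq:euler}. Let $\alpha_u$ be the number of segments of $\alpha$ that meet $u$, so that $\sum\alpha_u\le\alpha(\Delta)$.

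Let $u^*\subset u$ be the smallest subtree containing small neighborhoods of the $G_u$ ghosts. If $G_u=0$, let $u^*$ be a small arc in a non-hollow edge crossed by $I$. Then $u^*$ has at least $G_u+2$ leaves. With $O(1)$ exceptions in total, these lie on edges of weight at least $4$. Indeed, an exception lies either on an edge with $d=r=1$, or on the third edge at a ghost both of whose legs have $d=r=1$. By Lemma \ref{lem:normal}, such a ghost would be the only critical point of $I$, and such edges are crossed by the first or last segment of $I$. Each of these two segments meets at most one $u$ in each main part, and passes through at most two leaves of $u^*$.

Now count the ends of the $J_u+\alpha_u$ segments in $u$, truncated at $\del\Delta$. There are two ends at each ghost, and each segment through a leaf of $u^*$ has an end beyond that leaf. So $2(J_u+\alpha_u)\ge 2G_u+4(G_u+2)$, apart from errors that total $O(1)$. This implies
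\[
J_u-G_u\le\alpha_u+2\epsilon(u)\qquad\text{and}\qquad G_u\le\alpha_u+\epsilon(u),
\]
with errors of the same size. Counting ends of segments of $J$ gives $N+\frac12N'\le\sum(J_u-G_u)$, so the first inequality proves the first assertion. The two inequalities together, for $\Delta=\mathbb R$, prove the second.
\end{proof}

\section{Connected sum of prime knots}
\label{sec:main}

\begin{thm}\label{thm:main}
For each $n$ there is a constant $C_n$ with the following property. If $P_1,\dots,P_n$ are prime knots and $P_1\#\cdots\#P_n$ has a position of width $w$ with $m$ maxima, then
\[
\sum_{i=1}^n w(P_i)\le w+C_n\,m\log(w/m).
\]
\end{thm}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$, let $k$ be the given position, and use the notation of Section \ref{sec:count}. We will find positions $k_1$ and $k_2$ of $K_1$ and $K_2$, with $O(m)$ maxima, such that
\begin{equation}\label{eq:step}
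w(k_1)+w(k_2)\le w+O\bigl(m\log(w/m)\bigr).
\end{equation}
This suffices. If $k_i$ has $m_i$ maxima, then $m_i=O(m)$ and $w(k_i)=O(w)$. Since $w/m\ge2$, it follows that $m_i\log(w(k_i)/m_i)=O(m\log(w/m))$. By uniqueness of prime decomposition, $K_1$ and $K_2$ are the sums of two complementary non-empty subsets of the $P_j$, and induction on $n$ applies to each.

For families of segments $\xi$ and $\eta$, let $\pr\xi\eta$ be the number of pairs $(s,s')\in\xi\times\eta$ whose ranges meet a common cell, counted with multiplicity. This is symmetric and bilinear. It equals $\sum_{s\in\xi}\eta(\Delta_s)$, where $\Delta_s$ is the smallest slab containing the range of $s$. Therefore
\begin{equation}\label{eq:mono}
\text{if }\ \eta(\Delta)\le\eta'(\Delta)+c\ \text{ for all slabs, then }\ \pr\xi\eta\le\pr\xi{\eta'}+c\,|\xi| .
\end{equation}
Two segments of $\alpha$ that meet a common cell both attain the vertex height in that cell. So Lemma \ref{lem:pairs} gives $\pr\alpha\alpha\le2w+O(m)$.

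For a real number $A\ge1$, let $\beta=\beta_A$ be the family of segments $s\in\alpha$ with $\rho(s)>A$, and put
\[
\Phi(A)=\pr\beta\beta+2\pr{\alpha+2\beta}\lambda .
\]
Inequality \eqref{eq:step} follows from the next two lemmas, by taking a value of $A$ at which the bound in the first is at most its mean.

\begin{lem}\label{lem:build}
For every $A\ge1$ there are positions $k_1$ and $k_2$ of $K_1$ and $K_2$, with $O(m)$ maxima, such that $2w(k_1)+2w(k_2)\le\Phi(A)+O(Am)$.
\end{lem}

\begin{lem}\label{lem:average}
There is a random variable $A\ge1$ such that $A$ has mean $O(\log(w/m))$ and $\Phi(A)$ has mean at most $2w+O(m)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:build}]
Cut each single edge with $3\le r\le A$ at a generic interior point. These points lie on $g_i$, so they divide the main part of $\Gamma_i$ into subtrees $X_0,X_1,\dots$, in linear order along $g_i$. The \emph{pieces} are these subtrees, for $i=1,2$, together with the other parts $Y$ for which $K_Y$ is non-trivial. For a piece $X\subset Y$, let $J_X$ be the portion of $J_Y$ over $X$. It is a circle if $Y$ is not main. Otherwise it is one arc, because $I$ crosses a single edge only once. Let $\alpha_X$ be the family of segments of $\alpha$ that lie entirely over $X$. Then $\sum_X\alpha_X=\beta$.

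We first move the pieces of each main part to disjoint heights. At each new cut point insert a product $S^2\times[0,1]$, which meets the knot in at most $A+1$ vertical arcs. Call the edges leading from $X_j$ toward $X_{j-1}$ and $X_{j+1}$ its entrance and exit. Over $X_j$ replace $f_i$ by $\pm f_i+c_j$. Choose the sign so that the entrance points down out of $X_j$; for $j=0$, choose it so that the exit points up. Choose the $c_j$ so that the pieces lie in the interiors of consecutive bands of height.

If the exit of $X_j$ points up, let the function increase across the next product. If it points down, let the function decrease to near the bottom of the band and then increase. A small perturbation turns the resulting sphere of minima into two critical points, of index $0$ and $2$. All regular levels are still unions of spheres, so we have a sweep. In the second case each strand of the product acquires a minimum. But then no strand leaves $X_j$ upward, so the number of these new minima is at most twice the number of maxima over $X_j$. This bound persists under the moves below.

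Next we remove the ghosts, one piece at a time. Within a piece we go on measuring heights by the original function. Say $X\subset\Gamma_1$, and let $X'$ be the closure of $\Gamma_1\setminus X$. Form a graph $\Lambda$ from $X'\sqcup\Gamma_2$ by identifying $\gamma_1(x)$ with $\gamma_2(x)$ whenever $x\in I$ and $\gamma_1(x)\in X'$. Then $\gamma_2$ defines a walk $\pi\colon J_X\to\Lambda$. It is continuous at a cap, because both points of $I$ over a cut point are identified with that cut point.

The walk $\pi$ does not fold at any real critical point, caps included. To see this, take nearby points $x$ and $x'$ at the same generic height on the two sides of such a point. Then $\gamma_1(x)=\gamma_1(x')$ is an interior point of $X$. If $\pi(x)=\pi(x')$, then $\gamma_2(x)$ and $\gamma_2(x')$ are equal, or are joined in the graph of Lemma \ref{lem:forest} at this height by a path that avoids $\gamma_1(x)$. Together with the edges $x$ and $x'$ this gives a cycle, which is impossible.

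Now we identify the homotopy class of $\pi$. Write $I=I^-I^0I^+$, where $I^0$ runs from the first point of $I$ over $X$ to the last. Each excursion of $I^0$ out of $X$ maps to a closed walk in a component of $X'$, and that component is a tree. So $\pi$ is homotopic to $\gamma_2|_{I^0}$. Moreover $\gamma_2|_I$ is homotopic to $g_2$, and on $I^\pm$ the maps $\gamma_1$ and $\gamma_2$ agree in $\Lambda$. Hence
\[
\pi\simeq(\gamma_1|_{I^-})^{-1}\;g_2\;(\gamma_1|_{I^+})^{-1}.
\]
If $X$ lies in the main part, then $\gamma_1|_{I^-}$ and $\gamma_1|_{I^+}$ are homotopic in $X'$ to the portions of $g_1$ before and after $X$. Otherwise $\pi$ is closed, and it is freely homotopic to $g_2g_1^{-1}$. In both cases $\pi$ is homotopic to a walk with at most $g(\Delta)+1$ segments in each slab $\Delta$.

If $J_X$ is an arc, attach two short new edges to $\Lambda$ and reroute the very beginning and end of $\pi$ along them. Now apply Lemma \ref{lem:tighten}, dealing with the short ghosts first. At a short ghost $\gamma_2$ folds all the way to the cap, so these first moves are the cancellations that define $J$. After that, use (M3) to remove ghosts for as long as there is one that is not the first or last critical point of an arc $J_X$. Make the remaining ghosts real by (M1).

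Let $\sigma_X$ be the family of segments of the resulting $J_X$ both of whose ends are real critical points of $J$. It contains all but at most four segments of $J_X$. The moves do not increase the number of segments meeting a slab, so $\sigma_X(\Delta)\le g(\Delta)+O(1)$. They also do not increase the number of points at any height, and they neither create nor shift the real critical points of $J$. Counting ends of segments therefore gives $\sum_X\sigma_X(\Delta)\le N+\frac12N'$, in the notation of Lemma \ref{lem:J}. Put $\sigma=\sum_X\sigma_X$. By Lemmas \ref{lem:g} and \ref{lem:J},
\begin{equation}\label{eq:two}
\sigma_X(\Delta)\le2\lambda(\Delta)+O(1)\quad\text{for each }X,\qquad\qquad \sigma(\Delta)\le\alpha(\Delta)+O(1).
\end{equation}

Perturb the critical values to be distinct. Lemma \ref{lem:realize} now gives a position of $K_Y$ for each main part and for each other part with $K_Y$ non-trivial. By Lemma \ref{lem:J} and the bound on the new minima, these positions have $O(m)$ critical points in total. Placing them one above another, as for \eqref{eq:stack}, gives positions $k_1$ and $k_2$, with no increase in the total width or in the number of maxima.

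It remains to count pairs of segments as in Lemma \ref{lem:pairs}. Call a segment \emph{ordinary} if it belongs to some $\alpha_X$ or $\sigma_X$. Any other segment enters an inserted product, or is one of the $O(1)$ segments at the ends of an arc $J_X$. So each band meets only $O(A)$ segments that are not ordinary. An ordinary segment stays in one band, and when two ranges intersect, one contains an endpoint of the other. Hence only $O(Am)$ of the pairs involve a segment that is not ordinary. Two ordinary segments are counted only if they lie over the same piece and their original ranges meet a common cell. Thus, by \eqref{eq:mono} and \eqref{eq:two},
\begin{align*}
2w(k_1)+2w(k_2)&\le\sum_X\pr{\alpha_X}{\alpha_X}+\sum_X\pr{2\alpha_X+\sigma_X}{\sigma_X}+O(Am)\\
&\le\pr\beta\beta+\pr{2\beta+\sigma}{2\lambda}+O(Am)\\
&\le\pr\beta\beta+\pr{2\beta+\alpha}{2\lambda}+O(Am).\qedhere
\end{align*}
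\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:average}]
Let $R=w/m\ge2$, let $U$ be uniformly distributed on $(0,1]$, and put $A=\min(6/U,R)$. The mean of $A$ is at most $6+6\log R$.

Write $\lambda=\mu+\nu$, where $\mu$ collects the segments with $\rho\le R$. All multiplicities in $\nu$ are less than $1/R$. So $\nu$ contributes at most $6\pr\alpha\alpha/R=O(m)$ to $\Phi(A)$, and we may replace $\lambda$ by $\mu$. A segment of multiplicity $x$ in $\mu$ has $0\le x\le\frac13$, and it fails to lie in $\beta$ with probability $\min(1,6x)$.

Consider two segments of $\alpha$ that meet a common cell. Let their multiplicities be $x\ge x'$, and let the corresponding probabilities be $p\ge p'$. Both lie in $\beta$ with probability $1-p$. Averaged over its two orderings, the pair therefore contributes
\[
1-p+x'(3-2p)+x(3-2p')
\]
to the mean of $\Phi(A)$. If $p<1$, this is at most $1-p+6x=1$. If $p=1$, we use $x\le\frac13$ and $x'\le\frac13p'$ to bound it by $\frac13p'+1-\frac23p'\le1$. So the mean of $\Phi(A)$ is at most $\pr\alpha\alpha+O(m)\le2w+O(m)$.
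\end{proof}

With these two lemmas, Theorem \ref{thm:main} is proved.
\end{proof}

We may take the constants $C_n$ to be non-decreasing.

\begin{cor}\label{cor:L}
Let $L\ge3$, and let $P_1,\dots,P_n$ be non-trivial knots whose exteriors contain no essential meridional planar surface with fewer than $L$ boundary components. Then $K=P_1\#\cdots\#P_n$ satisfies
\[
w(K)-2\ \le\ \sum_{i=1}^n\bigl(w(P_i)-2\bigr)\ \le\ \Bigl(1+\frac{2C_n\log L}{L}\Bigr)\bigl(w(K)-2\bigr).
\]
\end{cor}

\begin{proof}
The first inequality is \eqref{eq:stack}. The hypothesis makes each $P_i$ prime, and we prove the second inequality by induction on $n$. Let $n\ge2$, and take a thin position of $K$ with $m$ maxima. A \emph{thin level} is a level sphere with a maximum immediately below it and a minimum immediately above it. Every thin position of a composite knot has a thin level \cite[Theorem 4.1]{rs}, and a thin level $Q$ with the fewest punctures is essential \cite{wu}. If $Q$ has two punctures, it decomposes $K$ non-trivially as $K'\#K''$ with $w(K)=w(K')+w(K'')-2$, and induction applies.

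Otherwise argue as in \cite[Lemma 3.1]{rs}. Make $Q$ meet a complete system of decomposing annuli in essential circles, and cut along the annuli. Some component is not an annulus. It is an essential meridional planar surface for some $P_i$, and by Euler characteristic it has no more boundary components than $Q$. Hence every thin level has at least $L$ punctures. It follows that $L\le2m$, and that the $j$th regular level meets $K$ in at least
\[
\min\{L,\,2j,\,2(2m-j)\}\ \ge\ \frac Lm\min\{j,\,2m-j\}
\]
points. Summing over $j$ gives $w(K)\ge Lm$. Since $(\log t)/t$ decreases for $t\ge3$, the error in Theorem \ref{thm:main} is at most $C_nw(K)(\log L)/L$. As $w(K)\le2(w(K)-2)$, the corollary follows.
\end{proof}

\end{document}
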